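\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\CO}{\mathcal O}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CU}{\mathcal U}
\newcommand{\Fg}{\mathfrak g}
\newcommand{\Fh}{\mathfrak h}
\newcommand{\Fm}{\mathfrak m}
\newcommand{\Fn}{\mathfrak n}
\newcommand{\Fr}{\mathfrak r}
\newcommand{\Fu}{\mathfrak u}
\newcommand{\wf}{\mathrm{WF}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\wm}{\mathrm{wm}}
\newcommand{\des}{\mathrm{des}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\ari}{\mathrm{ari}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GK}{GK}

\begin{document}

\title{Local Descents and Wavefront Sets beyond Generic $L$-parameters}
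\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang, Liu, Luo, Ma and Zhang proved that consecutive local descents compute the wavefront set of a representation of a real classical group with a generic $L$-parameter. In this paper we treat all irreducible Casselman--Wallach representations. We prove in Theorem \ref{thm:FD} that the first descent has finite length and preserves unitarity, and that each of its irreducible quotients has the original partition with the first row deleted. We deduce in Theorem \ref{thm:main} that composition factors of consecutive first descents give exactly the maximal real orbits in the wavefront set of the character, and that every chain of irreducible quotients gives one of these orbits. For unitary representations, and so for all representations of Arthur type, chains of irreducible quotients give all of them.
\end{abstract}

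\maketitle

\section{Introduction}

The main theorem of \cite{JLLMZ} computes, by local descents, the wavefront set of an irreducible representation of a real classical group whose $L$-parameter is generic. Its proof uses genericity through the local Gan--Gross--Prasad conjecture and through a reduction to discrete series. In this paper we study the descents directly, with no assumption on the parameter.

The wavefront set of a character goes back to Howe \cite{How} and to Barbasch and Vogan \cite{BV}. Over a $p$-adic field, M\oe glin and Waldspurger \cite{MW} showed that its maximal orbits are the maximal orbits carrying generalized Whittaker models. Over $\BR$, Matumoto \cite{Mat87,Mat92} bounded these models by the annihilator variety and treated the principal orbits. Further cases are due to Gomez, Gourevitch and Sahi \cite{GGS}. The wavefront set itself can be computed by the algorithm of Adams and Vogan \cite{AV}, and combinatorially for the modules $A_{\mathfrak q}(\lambda)$ \cite{Tr} and for special unipotent representations \cite{BMSZ}.

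A descent is a finer object than a generalized Whittaker model, since it attaches an irreducible representation of a smaller group to each row of a partition. For generic parameters the theory is developed in \cite{JZ,JLZ,CJLZ}, and for finite classical groups in \cite{Wang}. Its counterpart for general linear groups is the theory of highest derivatives \cite{GS,AGS}.

\subsection{Wavefront set and local descent}

Let $G$ be one of
\[
\mathrm U(a,b),\qquad \mathrm{SO}(a,b),\qquad \mathrm{Sp}_{2n}(\BR),\qquad \mathrm{Mp}_{2n}(\BR),
\]
with standard module $V$. Let $\Pi(G)$ be the set of its irreducible Casselman--Wallach representations, genuine in the metaplectic case. For $\pi\in\Pi(G)$ with a generic $L$-parameter, Theorems 1.2 and 1.5 of \cite{JLLMZ} give $\wf_\ari(\pi)=\wf_\des(\pi)$ and
\begin{equation}\label{old}
\wf_\tr(\pi)^{r\text{-}\max}=\wf_\des(\pi)^{r\text{-}\max}\subset\wf_\wm(\pi)^{s\text{-}\max}.
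\end{equation}
The subscripts denote the arithmetic, descent, analytic and algebraic wavefront sets. The superscripts denote maximal members for the rational and the stable closure order. After their Definition 2.4, the authors suggest that descents may also apply to representations of Arthur type.

A \emph{row} of length $p$ is an orthogonal decomposition $V=V'\oplus V''$ together with a nilpotent element $f\in\Fg(V')$ of Jordan type $[p]$. When the parity of $p$ forbids this type, we take the type $[p,p]$ instead. Such double rows are needed as soon as $\pi$ is non-generic. The twisted Jacquet module $\CJ_f(\pi)$ is a representation of a classical group $H$ attached to $V''$. For a single Jordan block, its irreducible quotients are the Bessel or Fourier--Jacobi models of $\pi$.

We define $\wf_\des(\pi)$ by consecutive irreducible quotients as in \cite{JLLMZ}, dropping the requirement that they be generic. We define $\wf_\con(\pi)$ by consecutive composition factors along rows of the largest possible length. See Definition \ref{def:des}.

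\subsection{Main results over $\BR$}

Write $\wf(\pi)\subset\Fg$ for the wavefront set of the character at the identity. For irreducible $\pi$ its maximal orbits have a common Jordan type $\underline p(\pi)$, whose largest part we denote by $p_1(\pi)$.

\begin{thm}[First Descent]\label{thm:FD}
Let $\pi\in\Pi(G)$, and let $f$ be a row of length $p$. If $p>p_1(\pi)$, then $\CJ_f(\pi)=0$. If $p=p_1(\pi)$, the following hold.
\begin{enumerate}
\item $\CJ_f(\pi)$ is a Casselman--Wallach representation of $H$. In particular it has finite length.
\item If $f''\in\wf(\CJ_f(\pi))$, then $f+f''\in\wf(\pi)$. Conversely, if $f''\in\Fh$ and $f+f''$ lies in a maximal orbit of $\wf(\pi)$, then $f''\in\wf(\CJ_f(\pi))$.
\item For every irreducible quotient $\sigma$ of $\CJ_f(\pi)$, the partition $\underline p(\sigma)$ is obtained from $\underline p(\pi)$ by deleting the Jordan blocks of $f|_{V'}$.
\item If $\pi$ is unitary, then $\CJ_f(\pi)$ is a finite direct sum of irreducible unitary representations. For a single Jordan block this sum is multiplicity free.
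\end{enumerate}
\end{thm}

We call $\CJ_f(\pi)$ a \emph{first descent} when $p=p_1(\pi)$. Our extension of \eqref{old} is the following.

\begin{thm}[Descent and Wavefront Set]\label{thm:main}
Let $\pi\in\Pi(G)$ be arbitrary.
\begin{enumerate}
\item For both closure orders,
\[
\wf_\tr(\pi)^{\max}=\wf_\con(\pi)^{\max}=\wf_\wm(\pi)^{\max}.
\]
\item Every chain of irreducible quotients of consecutive first descents can be continued until the space is zero, and the sum of its rows then lies in a member of $\wf_\tr(\pi)^{\max}$. Moreover,
\[
\varnothing\neq\wf_\des(\pi)^{s\text{-}\max}\subset\wf_\tr(\pi)^{\max}.
\]
\item Suppose that $\pi$ is unitary, or has a generic $L$-parameter, or has only one maximal orbit. Then, for both closure orders,
\[
\wf_\tr(\pi)^{\max}=\wf_\des(\pi)^{\max}=\wf_\wm(\pi)^{\max}.
\]
\end{enumerate}
\end{thm}

Part (3) covers every member of every Arthur packet. For generic parameters, part (1) and \eqref{old} give Conjectures 1.1 and 1.3 of \cite{JLLMZ} over $\BR$.

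Two things are not proved here. Outside the cases in (3), we do not show that \emph{every} maximal orbit is reached by quotients rather than composition factors. Also, for non-generic $\pi$ we do not compute the $L$-parameters of the descents.

The proof has an analytic half and an algebraic half. We first integrate matrix coefficients against a generalized Whittaker character over growing compact sets, in analogy with the $p$-adic stable integrals of \cite{LM}. The limit is a non-degenerate pairing, positive when $\pi$ is unitary. Testing it on wave packets compares $\wf_\tr$ with $\wf_\wm$. The scaling used here follows \cite{MW}, and the use of microlocalized vectors follows Nelson and Venkatesh \cite{NV}.

Next, the part of the Slodowy slice at $f$ that lies in the annihilator variety is finite over $\Fh$. This is a form of the row removal of Kraft and Procesi \cite{KP}. With the Gabber--Joseph inequality, which Gourevitch and Sayag \cite{GSa} applied to distinguished representations, it bounds the dimension of every quotient of a first descent from below. A matching upper bound on growth gives finite length. The composition law of \cite{JLLMZ} joins the two halves.

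Section \ref{sec:WS} fixes definitions and states the results we quote. Sections \ref{sec:SI} and \ref{sec:AA} contain the analysis, Section \ref{sec:FD} contains the algebra, and Section \ref{sec:PF} proves the two theorems.

\section{Wavefront Sets of Classical Groups}\label{sec:WS}

We identify $\Fg$ with its dual by $\kappa(X,Y)=\mathrm{Re}\,\tr(XY)$, and put $\widehat\phi(\zeta)=\int_\Fg\phi(X)e^{i\kappa(\zeta,X)}dX$. A quantity depending on $\lambda\to\infty$ is \emph{negligible} if it is $O(\lambda^{-k})$ for all $k$. The letter $A$ denotes exponents that do not depend on the number $k$ of iterations in an estimate.

\subsection{Generalized Whittaker models}

Let $\{h,e,f\}$ be an $\mathfrak{sl}_2$-triple, with grading $\Fg=\bigoplus\Fg_j$. Put
\[
\Fu=\Fg_{\geq1},\quad \Fn=\Fg_{\geq2},\quad \Fr=\Fg_{\leq1},\quad U=\exp\Fu,\quad N=\exp\Fn,
\]
and $\psi(\exp Z)=e^{i\kappa(f,Z)}$ for $Z\in\Fn$. Let $\omega$ be the smooth irreducible unitarizable representation of $U$ on which $N$ acts by $\psi$. For a smooth Fr\'echet representation $\pi$ of moderate growth, set
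\[
\CJ_f(\pi)=(\pi\widehat\otimes\omega^\vee)_U,\qquad \Wh_f(\pi)=\CJ_f(\pi)^*,
\]
where coinvariants are Hausdorff. The set $\wf_\wm(\pi)$ consists of the orbits of those $f$ with $\Wh_f(\pi)\neq0$. The smooth Stone--von Neumann theorem (see \cite{dCl}) gives
\begin{equation}\label{SvN}
\pi_{N,\psi}\cong\omega\widehat\otimes\CJ_f(\pi).
\end{equation}

If $f$ is a row, the group $H$ acts on $\omega$ by the Weil representation, and \eqref{SvN} is $H$-equivariant. For single blocks, $H$ is specified in \cite[\S2.3]{JLLMZ}. For double rows, $H$ is the inverse image of $G(V'')$ in $G$. In that case $\Fg_1$ is zero or has an $H$-stable Lagrangian, so no further cover is needed. For a row of length one, $\CJ_f(\pi)=\pi|_H$.

\begin{thm}[Composition Law, {\cite[Theorem 3.4]{JLLMZ}}]\label{thm:CL}
Let $f$ be a row of length $p$, and let $f''\in\Fh$ be nilpotent with Jordan blocks of size at most $p$. Then $\Wh_{f+f''}(\pi)\cong\Wh_{f''}(\CJ_f(\pi))$.
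\end{thm}

The case $f''=0$, which is left out in \cite{JLLMZ}, is the definition.

\subsection{Analytic wavefront set}

A Casselman--Wallach representation embeds in one induced from a finite-dimensional representation of a minimal parabolic subgroup \cite{Wal}. The $L^2$-norm on a maximal compact subgroup $K$ makes it the space of smooth vectors in a Hilbert representation. The norm $\|\pi(g)\|$ grows polynomially in $g$, and
\begin{equation}\label{almost}
\|\pi(\exp X)^*-\pi(\exp(-X))\|=O(|X|)\qquad(X\to0).
\end{equation}
For test functions $\phi$ supported in a fixed compact set, the trace norm $\|\pi(\phi)\|_1$ is bounded by a fixed $C^s$-norm of $\phi$.

For irreducible $\pi$, let $\wf(\pi)$ be the fibre at $1$ of the wavefront set of its character, with $0$ adjoined. In general, let $\wf(\pi)$ be the union over the composition factors. We write $\wf_\tr(\pi)$ for the set of orbits in $\wf(\pi)$.

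Let $\pi$ be irreducible, of Gelfand--Kirillov dimension $d=\GK\pi$. We use the following results of \cite{BV,Ros,V91}. The annihilator variety of $\pi$ is the closure of a complex nilpotent orbit $\CO_\BC$ of dimension $2d$. The maximal orbits of $\wf(\pi)$ lie in $\CO_\BC$. There is a tempered measure $\nu=\sum c_\CO\nu_\CO$, summed over these maximal orbits with $c_\CO\neq0$ and $\nu_\CO$ the Liouville measure, such that
\begin{equation}\label{BV}
\tr\int_\Fg\phi(X)\pi(\exp(X/\lambda))\,dX=\lambda^d\Big(\int\widehat\phi\,d\nu+O(\lambda^{-1}\|\phi\|_{C^s})\Big)
\end{equation}
for $\phi$ supported in the unit ball. By rescaling, this holds for support in a ball of radius $R$, $1\leq R\leq\lambda^{1/2}$, with the error multiplied by a fixed power of $R$.

\subsection{Descent wavefront sets}

\begin{defn}\label{def:des}
Let $\pi\in\Pi(G)$. If $V=0$, both sets below consist of the zero orbit. Otherwise:
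\begin{enumerate}
\item $\wf_\des(\pi)$ consists of the orbits of $f+f''$, where $f$ is a row of length $p$, $\sigma\in\Pi(H)$ is a quotient of $\CJ_f(\pi)$, and $f''$ lies in a member of $\wf_\des(\sigma)$ and has Jordan blocks of size at most $p$;
\item $\wf_\con(\pi)$ consists of the orbits of $f+f''$, where $f$ is a row of length $p_1(\pi)$, $\sigma$ is a composition factor of $\CJ_f(\pi)$, and $f''$ lies in a member of $\wf_\con(\sigma)$.
\end{enumerate}
\end{defn}

\section{Stable Integrals of Matrix Coefficients}\label{sec:SI}

In this section and the next, $\pi$ is any Casselman--Wallach representation and $f\neq0$ is any nilpotent element. Put
\[
a_t=\exp((\log t)h),\qquad \psi_\lambda(\exp Z)=e^{i\lambda\kappa(f,Z)},\qquad D_Y=\pi(Y)-i\lambda\kappa(f,Y).
\]
Thus $D_Y=\pi(Y)$ for $Y\in\Fr$. With $a=a_{\sqrt\lambda}$ we have $\psi_\lambda(n)=\psi(ana^{-1})$.

\subsection{Convergence}

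Let $\mathcal T$ be the space of $G\times G$-smooth trace class operators. It contains the operators $\pi(\phi)$. The operators $v\otimes w$ of rank one, with $v\in\pi$ and $w\in\pi^\vee$, span a dense subspace. Let $\|T\|_{(k)}$ be the sum of the trace norms of all products of $T$, on either side, with at most $k$ operators $\pi(Y)$, where $Y$ runs over a basis of $\Fr$.

For $\alpha\in C_c^\infty(N)$ and $t,\lambda\geq1$, put
\[
F_T(n)=\overline{\psi_\lambda(n)}\,\tr(\pi(n)T),\qquad I_t^\lambda(\alpha,T)=\int_N\alpha(a_t^{-1}na_t)F_T(n)\,dn.
\]

\begin{lem}\label{lem:parts}
Let $\alpha$ range over a bounded subset of $C_c^\infty(N)$ and vanish to order $k\geq1$ at $1$. Then
\begin{equation}\label{step}
I_t^\lambda(\alpha,T)=(\lambda t)^{-1}\sum I_t^\lambda(\alpha',T').
\end{equation}
Here $T'$ runs over $T$, $\pi(Y)T$ and $T\pi(Y)$ for $Y$ in a basis of $\Fr$, and the functions $\alpha'$ stay in a bounded set and vanish to order $k-1$ at $1$. Consequently
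\[
I_t^\lambda(\alpha,T)=O\big(t^A(\lambda t)^{-k}\|T\|_{(k)}\big).
\]
\end{lem}

\begin{proof}
For $Y\in\Fr$ and $m\in N$, write $\Ad(m^{-1})Y=Y(m)+Z(m)$ in $\Fr\oplus\Fn$, and put
\[
c_Y(m)=\kappa(f,Z(m))=\kappa(\Ad(m)f-f,Y).
\]
Since $\mathrm{ad}f$ is injective on $\Fn$, the map $m\mapsto\Ad(m)f-f\in\Fg_{\geq0}$ vanishes only at $1$ and is an immersion there. So we may write $\alpha=\sum c_Y\alpha_Y$, with the $\alpha_Y$ bounded and vanishing to order $k-1$.

Put $n=a_tma_t^{-1}$ and $X_t=\Ad(a_t)X$. Cyclicity of the trace gives
\[
i\lambda t^2c_Y(m)F_T(n)=F_{T\pi(Y_t)}(n)-F_{\pi(Y(m)_t)T}(n)-\partial_YF_T(n).
\]
Here $\partial_Y$ is the vector field in the variable $m$ whose value at $m$ is the left translate of $Z(m)$. It vanishes at $m=1$. Multiply by $\alpha_Y$ and integrate the last term by parts. Since $\Ad(a_t)$ has norm $O(t)$ on $\Fr$, we obtain \eqref{step}.

Polynomial growth gives $I_t^\lambda(\alpha,T)=O(t^A\|T\|_1)$ for every bounded set of functions $\alpha$. Applying \eqref{step} $k$ times gives the estimate.
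\end{proof}

Fix $\alpha_0\in C_c^\infty(N)$ with $\alpha_0\geq0$ and $\alpha_0=1$ near $1$. Then $t\,\partial_tI_t^\lambda(\alpha_0,T)=I_t^\lambda(\alpha_1,T)$, where $\alpha_1$ vanishes near $1$. By Lemma \ref{lem:parts}, the limit
\[
B_\lambda(T)=\lim_{t\to\infty}I_t^\lambda(\alpha_0,T)
\]
exists and is continuous on $\mathcal T$, and
\begin{equation}\label{tail}
B_\lambda(T)=I_1^\lambda(\alpha_0,T)+O(\lambda^{-k}\|T\|_{(k)})\qquad(k>A).
\end{equation}
Write $B=B_1$. A change of variables shows that $B_\lambda(T)$ is a positive multiple of $B(\pi(a)T\pi(a)^{-1})$.

\begin{prop}\label{prop:B}
We have $B(\pi(n)T)=B(T\pi(n))=\psi(n)B(T)$ for $n\in N$. The functional $B$ is invariant under conjugation by $U$ and by the centralizer of $\{h,e,f\}$. If $\pi$ has an invariant inner product, then $B(v\otimes\langle\cdot,v\rangle)\geq0$.
\end{prop}

\begin{proof}
Apply \eqref{step} to $\alpha-\alpha(1)\alpha_0$. If all the integrals $I_t^1(\alpha,T)$ are $O(t^b)$, uniformly for $\alpha$ in bounded sets, it follows that they are $O(1+t^{b-1})$. Hence they are bounded, and one more application gives
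\begin{equation}\label{cutoff}
I_t^1(\alpha,T)=\alpha(1)B(T)+O(t^{-1})
\end{equation}
with the same uniformity.

Multiplying $T$ by $\pi(n)$ produces the factor $\psi(n)$ and translates $\alpha$ by $a_t^{-1}na_t$, which tends to $1$. An element $g$ of $U$ or of the centralizer preserves $\psi$ and the Haar measure of $N$. Conjugating $T$ by it conjugates $\alpha$ by $a_t^{-1}ga_t$, which stays bounded. So the first two assertions follow from \eqref{cutoff}.

For the last, take $\alpha=\beta^**\beta$ with $\beta\neq0$. Then $\alpha(1)>0$, and $I_t^1(\alpha,v\otimes\langle\cdot,v\rangle)$ is a positive multiple of a squared norm.
\end{proof}

\subsection{Wave packets}

Fix $0<\epsilon<1/4$, to be chosen small. Put $\delta=\lambda^{-\epsilon}$ and $\rho=\lambda\delta$. For $\chi\in C_c^\infty(\Fg)$, define
\[
T[\chi]=\int_\Fg\chi(X)e^{-i\kappa(f,X)/\delta}\pi(\exp(X/\rho))\,dX.
\]
Let $\chi$ and $Y\in\Fg$ range over bounded sets, and let $\lambda$ be large. Then $\|T[\chi]\|_1=O(\lambda^A)$, and
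\begin{equation}\label{packet}
D_YT[\chi]=\rho T[\chi_1],\quad T[\chi]D_Y=\rho T[\chi_2],\quad [\pi(Y),T[\chi]]=\delta^{-1}T[\chi_3],
\end{equation}
with the $\chi_j$ in a bounded set.

Indeed, in the coordinate $x=X/\rho$ the density is a multiple of $\chi(\rho x)e^{-i\lambda\kappa(f,x)}$. The left and right invariant vector fields are $Y+O(|x|)$. On integrating by parts they give $i\lambda\kappa(f,Y)$ plus terms of size $\rho+\lambda/\rho=O(\rho)$. Their difference is $O(|x|)$ and gives terms of size $1+\lambda/\rho=O(\delta^{-1})$.

From now on fix $\chi$ with $\widehat\chi\geq0$ and $\widehat\chi(0)>0$, and put $T_\lambda=T[\chi]$.

\subsection{Non-degeneracy}

\begin{prop}\label{prop:nondeg}
If $v\in\pi$ has nonzero image in $\pi_{N,\psi}$, then $B(v\otimes w)\neq0$ for some $w\in\pi^\vee$.
\end{prop}

\begin{proof}
Choose a continuous $(N,\psi)$-equivariant functional $\ell$ with $\ell(v)=1$. Put
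\[
v_\lambda=\pi(a)^{-1}v,\qquad w_\lambda=\ell\circ\pi(a)T_\lambda\in\pi^\vee,\qquad W(g)=\ell(\pi(aga^{-1})v).
\]
Then $W(ng)=\psi_\lambda(n)W(g)$. For small $x\in\Fg$, write $\exp x=\exp Z\exp Y$ with $Z\in\Fn$ and $Y\in\Fr$. We have $Z+Y=x+O(|x|^2)$ and $\Ad(a)Y=O(\lambda^{1/2}|x|)$. Hence
\[
W(\exp x)=e^{i\lambda\kappa(f,x)}\big(1+O(\lambda^{1/2}|x|)\big)\qquad(|x|\leq\lambda^{-1/2}).
\]
Apply this with $x=\Ad(n^{-1})X/\rho$. Uniformly on the support of $\alpha_0$, we get
\[
\overline{\psi_\lambda(n)}\,w_\lambda(\pi(n)v_\lambda)=\widehat\chi\Big(\frac{\Ad(n)f-f}{\delta}\Big)+O(\lambda^{-1/2}\delta^{-1}).
\]
Therefore $|I_1^\lambda(\alpha_0,v_\lambda\otimes w_\lambda)|\geq c\,\delta^{\dim N}$ with $c>0$, if $\epsilon$ is small and $\lambda$ is large.

Each $\Fr$-derivative of $v_\lambda$ costs $O(\lambda^{1/2})$. By \eqref{packet}, each $\Fr$-derivative of $w_\lambda$ costs $O(\rho)$. Thus $\|v_\lambda\otimes w_\lambda\|_{(k)}=O(\lambda^A\rho^k)$, and the error in \eqref{tail} is negligible. So $B_\lambda(v_\lambda\otimes w_\lambda)\neq0$ for large $\lambda$, and we take $w=w_\lambda\circ\pi(a)^{-1}$.
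\end{proof}

\section{Analytic and Algebraic Wavefront Sets}\label{sec:AA}

\subsection{Existence of models}

\begin{prop}\label{prop:lower}
If $f$ lies in a maximal orbit of $\wf(\sigma)$ for some composition factor $\sigma$ of $\pi$, then $\Wh_f(\pi)\neq0$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:B} and \eqref{SvN}, it suffices to show that $B\neq0$. The number $B(v\otimes w)$ depends only on the matrix coefficient, and matrix coefficients of $\sigma$ are matrix coefficients of $\pi$. So assume $\pi=\sigma$. By \eqref{packet} and \eqref{tail}, it suffices to show that $I_1^\lambda(\alpha_0,T_\lambda)$ is not negligible.

\smallskip\noindent
(i) \emph{Away from the identity.} Let $n$ lie in the support of $\alpha_0$, and suppose that $r=|\log n|\geq\lambda^{-1}\delta^{-2}$. There is a unit vector $Y$ such that $Y'=\Ad(n^{-1})Y-Y$ satisfies $|\kappa(f,Y')|\geq cr$ and $|Y'|=O(r)$. For any $T\in\mathcal T$,
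\[
i\lambda\kappa(f,Y')\,\tr(\pi(n)T)=\tr\big(\pi(n)([T,\pi(Y)]-D_{Y'}T)\big).
\]
By \eqref{packet}, each use of this identity on a wave packet gains a factor $O((\lambda r\delta)^{-1}+\delta)=O(\delta)$. So $\tr(\pi(n)T_\lambda)$ is negligible, uniformly for these $n$.

\smallskip\noindent
(ii) \emph{Near the identity.} Let $n=\exp(Z/\lambda)$ with $|Z|\leq\delta^{-2}$. In the coordinate $\lambda\log g$, the density of $\pi(n)T_\lambda$ differs from the translate by $Z$ of the density of $T_\lambda$ by $O(\lambda^{-1}\delta^{-C})$ in $C^s$. This follows from the Campbell--Hausdorff formula. Here and below $C$ is independent of $\epsilon$. By \eqref{BV},
\[
F_{T_\lambda}(n)=\lambda^d\Big(\int e^{i\kappa(\zeta-f,Z)}\,\widehat\chi\Big(\frac{\zeta-f}{\delta}\Big)d\nu(\zeta)+O(\lambda^{-1}\delta^{-C})\Big).
\]
With negligible error we insert a fixed smooth cutoff to a small neighbourhood of $f$. There $\nu=c_\CO\nu_\CO$, where $\CO$ is the orbit of $f$. The restriction map $\CO\to\Fn^*$ is a submersion at $f$, because $\Fg^f\cap\Fn=0$. So the last integral is the Fourier transform of a smooth compactly supported function $b$ on $\Fn^*$ whose $k$-th derivatives are $O(\delta^{-k})$. Its integral over $|Z|\geq\delta^{-2}$ is therefore negligible.

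By Fourier inversion, its integral over all $Z$ is a constant multiple of the integral of $\widehat\chi((\zeta-f)/\delta)$ over the fibre of $\CO\to\Fn^*$ through $f$, against a positive density. This has modulus at least $c\,\delta^{2d}$. Altogether
\[
|I_1^\lambda(\alpha_0,T_\lambda)|\geq\lambda^{d-\dim N}\big(c\,\delta^{2d}-O(\lambda^{-1}\delta^{-C})\big),
\]
which is not negligible when $\epsilon$ is small.
\end{proof}

\subsection{An elliptic estimate}

The next lemma extends one direction of Howe's comparison of characters and matrix coefficients \cite{How} to non-unitary representations.

\begin{lem}\label{lem:elliptic}
Suppose $f\notin\wf(\pi)$, and let $\{Y_j\}$ be a basis of $\Fg$. There is a constant $C$ such that
\[
\lambda\|v\|\leq C\sum_j\|D_{Y_j}v\|\qquad(v\in\pi,\ \lambda\geq C).
\]
\end{lem}

\begin{proof}
Otherwise there are unit vectors $v$, along a sequence $\lambda\to\infty$, with $\|D_Yv\|=o(\lambda)$ for all $Y$. Choose a Schwartz function $\phi$ such that $\widehat\phi$ is real, $\widehat\phi(f)=1$, and $\widehat\phi$ has compact support disjoint from $\wf(\pi)$. Let $\eta$ be a real even cutoff with small support, equal to $1$ near $0$. Put
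\[
T=\int_\Fg\phi(X)\eta(X/\lambda)\pi(\exp(X/\lambda))\,dX.
\]
Then $\|T\|=O(1)$ and $\|T\|_1=O(\lambda^A)$, with $A$ independent of $\eta$. Also $Tv-v\to0$, since $\pi(\exp(X/\lambda))v-e^{i\kappa(f,X)}v\to0$ for each $X$.

Write $T=T_0+E$ with $T_0=(T+T^*)/2$. By \eqref{almost}, $\|E\|=O(\lambda^{-1})$. Fix $k$ with $2k>A+1$. The Schatten norms satisfy
\[
\|E\|_{2k}^{2k}\leq\|E\|^{2k-1}\|E\|_1\to0,\qquad \|T_0\|_{2k}\geq\|T_0\|\geq1-o(1).
\]
H\"older's inequality gives $\tr T^{2k}=(1+o(1))\|T_0\|_{2k}^{2k}$. In particular $\tr T^{2k}$ is bounded away from $0$.

On the other hand, $T^{2k-1}$ is the integral of $\pi(g)$ against a measure of bounded mass. Its support lies in any prescribed neighbourhood of $1$, once the support of $\eta$ is small enough. The wavefront set of the character is closed, and its fibre at $1$ misses the support of $\widehat\phi$. Hence $\tr(T\pi(g))$ is negligible, uniformly for $g$ near $1$. So $\tr T^{2k}$ is negligible, a contradiction.
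\end{proof}

\begin{prop}\label{prop:upper}
If $\Wh_f(\pi)\neq0$, then $f\in\wf(\pi)$.
\end{prop}

\begin{proof}
Choose a continuous $(N,\psi)$-equivariant functional $\ell$ and a vector $v$ with $\ell(v)=1$. For $\beta\in C_c^\infty(\Fn)$ and $v'\in\pi$, put
\[
u[\beta,v']=\int_\Fn\beta(Z)\overline{\psi_\lambda(n)}\,\pi(na^{-1})v'\,dZ,\qquad n=\exp(\lambda^{-1/2}Z).
\]
If $\int\beta=1$, then $\ell(\pi(a)u[\beta,v])=1$. So some continuous seminorm of $u[\beta,v]$ is not negligible.

With $Y'=\Ad(n^{-1})Y$, we have
\[
D_Y\pi(n)=\pi(n)\big(D_{Y'}+i\lambda\kappa(f,Y'-Y)\big).
\]
The scalar is $O(\lambda^{1/2})$. A component of $Y'$ in $\Fg_j$ with $j\leq1$ passes through $\pi(a^{-1})$ at the cost $\lambda^{j/2}$, and then differentiates $v'$. The component in $\Fn$ is removed by integration by parts, at the cost $\lambda^{1/2}$. Thus $D_Yu[\beta,v']$ is $\lambda^{1/2}$ times a finite sum of vectors of the same form, with bounded data. Consequently
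\[
\|D_{Y_1}\cdots D_{Y_k}u[\beta,v]\|=O(\lambda^{A+k/2})
\]
for all $k$ and all $Y_1,\dots,Y_k\in\Fg$. If $f\notin\wf(\pi)$, repeated use of Lemma \ref{lem:elliptic} shows that all these norms are negligible. Then every seminorm of $u[\beta,v]$ is negligible, a contradiction.
\end{proof}

Propositions \ref{prop:lower} and \ref{prop:upper} are trivial for $f=0$. For irreducible $\pi$ they give
\begin{equation}\label{squeeze}
\wf_\tr(\pi)^{r\text{-}\max}\subset\wf_\wm(\pi)\subset\wf_\tr(\pi).
\end{equation}

\section{Structure of the First Descent}\label{sec:FD}

Let $\pi\in\Pi(G)$, with $\CO_\BC$ and $d$ as in Section \ref{sec:WS}. Let $f$ be a row of length $p=p_1(\pi)\geq2$, and assume that $\CJ=\CJ_f(\pi)\neq0$. In this section Lie algebras and $V$ are complexified, with $V$ the standard representation of $\Fg$. We identify $\Fg$ with $\Fg^*$ by $i\kappa$.

\subsection{Row removal}

Let $S=f+\Fg^e$ be the Slodowy slice, and put $\Sigma=S\cap\overline{\CO_\BC}$. By Proposition \ref{prop:upper}, $f\in\Sigma$. Let $\mu:S\to\Fh$ send $X$ to its diagonal block on $V''$. Let $\underline p''$ be $\underline p(\pi)$ with the Jordan blocks of $f|_{V'}$ deleted, and put
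\[
d''=d-\tfrac12\dim\Ad(G)f.
\]

\begin{lem}\label{lem:row}
The map $\mu:\Sigma\to\Fh$ is finite. Its image consists of nilpotent elements of Jordan type at most $\underline p''$. An $H_\BC$-orbit in the image has dimension at most $2d''$, and has type $\underline p''$ if equality holds.
\end{lem}

\begin{proof}
Let $X\in\Sigma$, so that $X^p=0$. Let $L\subset V'$ be the space of $h$-weight $p-1$. The subspace $V_X=\sum_{j<p}X^jL$ is $X$-stable. For $l\in L$ we have $X^jl\equiv f^jl$ modulo higher weights. Hence $V=V_X\oplus V''$, and $V_X$ is free over $\BC[x]/(x^p)$. This algebra is self-injective, so $V_X$ has an $X$-stable complement.

Since $X-f$ commutes with $e$, it maps $V''$ into $\ker e=L\oplus V''$. So $X$ acts on $V/V_X\cong V''$ as $\mu(X)$. We conclude that the Jordan type of $X$ is the union of those of $f|_{V'}$ and $\mu(X)$. This proves the bound on types.

If $\mu(X)=0$, then $X$ has the Jordan type of $f$, and so $X=f$. The map $\mu$ is homogeneous for the $\BC^\times$-action contracting $S$ to $f$, so it is finite on $\Sigma$. By transversality, $S\cap\CO_\BC$ has dimension $2d''$, and the rest of $\Sigma$ has smaller dimension. The last assertion follows.
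\end{proof}

\subsection{An algebraic model}

Choose $K$ so that it contains the image of a maximal compact subgroup $K_H$ of $H$. Let $\mathcal F\subset\omega^\vee$ be the corresponding Fock space, with vacuum vector $\phi_0$. It is generated by $\phi_0$ under $\Fu$, and it is stable under $\Fh$ and $K_H$. The vector $\phi_0$ is killed by a Lagrangian $\mathfrak l\subset\Fg_1$. Put
\[
\Fm=\mathfrak l\oplus\Fn,\qquad \Fm_\psi=\{Z-i\kappa(f,Z):Z\in\Fm\},\qquad \CU=U(\Fg).
\]
Then $d''=d-\dim\Fm$. For any $\Fg$-module $X$ we have $(X\otimes\mathcal F)_\Fu=X/\Fm_\psi X$.

Let $\pi_K$ be the Harish-Chandra module of $\pi$. The map
\[
\Lambda:\pi_K\to\CJ,\qquad v\mapsto[v\otimes\phi_0],
\]
kills $\Fm_\psi\pi_K$. Its image $\CJ_0$ is the image of $\pi_K\otimes\mathcal F$, so it is a dense $(\Fh,K_H)$-submodule of $\CJ$. For $X\in\Fh$,
\begin{equation}\label{haction}
X\Lambda(v)=\Lambda((X+q_X)v),
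\end{equation}
where $q_X$ is a polynomial of degree at most two in $\Fg_1$. In the same way, $\Fh$ acts on the left on the right $\CU$-module $Q_0=\CU/\Fm_\psi\CU$.

Give $\Fg_j$ the Kazhdan degree $2-j$, and put $M=\exp\Fm$. We use the following results of Gan and Ginzburg \cite{GG}:
\begin{equation}\label{GG}
\gr Q_0=\BC[f+\Fm^\perp]=\BC[M\times S],\qquad H^1(\Fm,Q_0)=0.
\end{equation}
Here $\Fm$ acts by the adjoint action, which up to sign is right multiplication by $\Fm_\psi$. The element $X+q_X$ is $\Fm$-invariant in $Q_0$ and has degree two. Its symbol on $M\times S$ is the $X$-coordinate of $\mu$, because $\Fg_1$ vanishes on $S$.

Let $I$ be the annihilator of $\pi_K$, and put $Q=Q_0/Q_0I$. Then $\gr Q$ is the quotient of $\BC[M\times S]$ by an $M$-stable ideal. Hence
\begin{equation}\label{grQ}
\gr Q=\BC[M]\otimes R,
\end{equation}
where $R$ is a quotient of $\BC[S]$ supported on $\Sigma$. By Lemma \ref{lem:row}, $R$ is finite over $S(\Fh)$.

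\begin{lem}\label{lem:ann}
The module $\CJ_0$ is killed by an ideal $I''\subset U(\Fh)$ whose associated variety lies in $\mu(\Sigma)$.
\end{lem}

\begin{proof}
Let $I''$ be the annihilator of the left $\Fh$-module $Q$. It is also the annihilator of $1\in Q$, and it kills $\CJ_0$ by \eqref{haction}. Give $U(\Fh)/I''\cong U(\Fh)\cdot1$ the filtration induced from $Q$. Its elements are $\Fm$-invariant, so its associated graded module is an $S(\Fh)$-submodule of $R$. The filtration is therefore good, and the support lies in $\mu(\Sigma)$.
\end{proof}

As $\mu(\Sigma)$ is nilpotent, $I''$ contains an ideal of finite codimension in the centre of $U(\Fh)$. So finitely generated submodules of $\CJ_0$ have finite length.

\subsection{Purity and growth}

\begin{lem}\label{lem:pure}
Every irreducible $(\Fh,K_H)$-quotient $\sigma$ of $\CJ_0$ satisfies $\GK\sigma=d''$, and its annihilator variety is the closure of an orbit of type $\underline p''$.
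\end{lem}

\begin{proof}
Take a nonzero $K_H$-finite functional $\ell_0$ on $\sigma$. Put $E=\ell_0U(\Fh)$ and $\ell=\ell_0\circ\Lambda\in\pi_K^*$.

Let $I'\supset I$ be the annihilator of the right module $\ell\CU$. Two-sided ideals of $\CU$ are $K$-stable, so $I'\pi_K$ is a $(\Fg,K)$-submodule on which $\ell$ vanishes. It is therefore zero, and $I'=I$. The Gabber--Joseph inequality \cite[Theorem 9.11]{KL} states that
\[
\GK(\CU/\mathrm{Ann}X)\leq2\GK X
\]
for every finitely generated module $X$ over an algebraic Lie algebra. It gives $\GK(\ell\CU)\geq d$.

By \eqref{haction}, $\ell\CU$ is a quotient of $E\otimes_{U(\Fh)}Q$. Filter this tensor product using a good filtration of $E$, with $\Fh$ in degree two, and the Kazhdan filtration of $Q$. By \eqref{grQ}, the associated graded module is a quotient of
\[
\BC[M]\otimes(\gr E\otimes_{S(\Fh)}R).
\]
Since $R$ is finite over $S(\Fh)$, this has dimension at most $\dim\Fm+\GK\sigma$. Each element of $\Fg$ raises the filtration by a bounded amount. Hence $d\leq\dim\Fm+\GK\sigma$, that is, $\GK\sigma\geq d''$. Lemmas \ref{lem:row} and \ref{lem:ann} finish the proof.
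\end{proof}

\begin{lem}\label{lem:growth}
The module $\CJ_0$ has an exhaustive filtration $(\CJ_{0,k})_{k\geq0}$ with $\Fh\CJ_{0,k}\subset\CJ_{0,k+1}$ and $\dim\CJ_{0,k}=O(k^{d''})$.
\end{lem}

\begin{proof}
Let $\mathcal M\cong U(\Fm)$ be the subalgebra generated by $\Fm_\psi$. Grade it by giving $Z-i\kappa(f,Z)$ the $h$-weight of $Z$. We claim that if $v_1,\dots,v_r\in\pi_K$ are linearly independent modulo $\Fm_\psi\pi_K$, then they are independent over $\mathcal M$. This is a form of Skryabin's freeness theorem \cite[Appendix]{Pre}.

By \eqref{GG}, $Q_0$ is injective among locally nilpotent right $\mathcal M$-modules. So the inclusion $\BC\cdot1\subset Q_0$ extends to a map from the graded dual $\mathcal M^*$. Suppose that $\sum u_iv_i=0$, with $u_i\in\mathcal M$ not all zero. Let $j$ be the lowest degree occurring in the $u_i$. Choose a functional on $\mathcal M_j$ that does not kill all their components of degree $j$, and let $q\in Q_0$ be its image. Then $qu_i=c_i\cdot1$, with constants $c_i$ not all zero. Hence $\sum c_iv_i\in\Fm_\psi\pi_K$, a contradiction. This proves the claim.

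Let $(F_k)$ be a good filtration of $\pi_K$, and put $\CJ_{0,k}=\Lambda(F_{2k})$. The required inclusion follows from \eqref{haction}. The claim gives
\[
\dim U_k(\Fm)\cdot\dim\CJ_{0,k}\leq\dim F_{3k}=O(k^d),
\]
where $U_k(\Fm)$ is the $k$-th term of the standard filtration.
\end{proof}

\begin{prop}\label{prop:finite}
The module $\CJ_0$ has finite length, and $\CJ$ is its Casselman--Wallach globalization.
\end{prop}

\begin{proof}
By Lemma \ref{lem:growth}, the finitely generated submodules of $\CJ_0$ have uniformly bounded Bernstein multiplicity in dimension $d''$. Choose one, $\CJ_1$, for which this integer is largest. It has finite length, and every irreducible subquotient of $\CJ_0/\CJ_1$ has dimension less than $d''$.

Every nonzero $(\Fh,K_H)$-module killed by $I''$ has an irreducible quotient. Indeed, there are only finitely many irreducible such modules. Choose a finite set of $K_H$-types meeting each of them. Every module killed by $I''$ is then generated by these $K_H$-types. So it is a quotient of a direct sum of copies of finitely many modules of finite length, and it has finite Loewy length.

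If $\CJ_0/\CJ_1$ were nonzero, its irreducible quotient would contradict Lemma \ref{lem:pure}. Hence $\CJ_0=\CJ_1$. Each $K_H$-isotypic part of $\CJ_0$ is finite-dimensional and dense in that of $\CJ$, so $\CJ_0$ is the space of $K_H$-finite vectors of $\CJ$. Finally, $\CJ$ is smooth and of moderate growth, being a Hausdorff quotient of $\pi\widehat\otimes\omega^\vee$.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:PF}

\begin{proof}[Proof of Theorem \ref{thm:FD}]
If $p>p_1(\pi)$, then $f\notin\wf(\pi)$, so $\CJ_f(\pi)=0$ by Proposition \ref{prop:upper}. If $p=p_1(\pi)=1$, then $\pi$ is finite-dimensional and $\CJ_f(\pi)=\pi|_H$. Parts (1)--(3) and the first assertion of (4) are then clear.

Assume $p=p_1(\pi)\geq2$, and write $\CJ=\CJ_f(\pi)$. Part (1) is Proposition \ref{prop:finite}, and part (3) is Lemma \ref{lem:pure}.

For (2), let $f''\in\wf(\CJ)$. As $\wf(\pi)$ is closed, we may assume that $f''$ lies in a maximal orbit of a composition factor of $\CJ$. Proposition \ref{prop:lower} gives $\Wh_{f''}(\CJ)\neq0$. By Lemmas \ref{lem:row} and \ref{lem:ann}, the Jordan blocks of $f''$ have size at most $p$. So $\Wh_{f+f''}(\pi)\neq0$ by Theorem \ref{thm:CL}, and $f+f''\in\wf(\pi)$ by Proposition \ref{prop:upper}.

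Conversely, suppose that $f+f''$ lies in a maximal orbit. Then $\Wh_{f+f''}(\pi)\neq0$ by Proposition \ref{prop:lower}. Hence $\Wh_{f''}(\CJ)\neq0$ by Theorem \ref{thm:CL}, and $f''\in\wf(\CJ)$ by Proposition \ref{prop:upper}.

For (4), Propositions \ref{prop:B} and \ref{prop:nondeg} show that $B$ defines a continuous inner product on $\pi_{N,\psi}\cong\omega\widehat\otimes\CJ$, invariant under $U$ and $H$. A continuous $U$-invariant sesquilinear form on $\omega$ is a multiple of its inner product. So $B$ is the product of that inner product with an $H$-invariant inner product on $\CJ$. By (1), $\CJ$ is a finite direct sum of irreducible unitary representations.

For a single Jordan block, $\dim\mathrm{Hom}_H(\CJ,\sigma)\leq1$ for every $\sigma\in\Pi(H)$. This is the uniqueness of Bessel and Fourier--Jacobi models \cite{SZ,JSZ,LS}, and it makes the sum multiplicity free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
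All maximal orbits of $\wf(\pi)$ lie in one complex orbit, and the other orbits of $\wf(\pi)$ lie in its boundary. So $\wf_\tr(\pi)^{\max}$ is the same for both orders. Any set of orbits between $\wf_\tr(\pi)^{\max}$ and $\wf_\tr(\pi)$ has exactly these maximal members, again for both orders. By \eqref{squeeze}, this applies to $\wf_\wm(\pi)$. We argue by induction on $\dim V$.

(1) The inclusion $\wf_\con(\pi)\subset\wf_\tr(\pi)$ follows from Theorem \ref{thm:FD}(2) and induction.

Let $\CO$ be a maximal orbit. By the classification of real nilpotent orbits, $\CO$ contains an element $f+f''$, with $f$ a row of length $p_1(\pi)$ and $f''\in\Fh$. By Theorem \ref{thm:FD}(2), $f''\in\wf(\sigma)$ for some composition factor $\sigma$ of $\CJ_f(\pi)$. The orbit of $f''$ is maximal in $\wf(\sigma)$. Otherwise $\wf(\sigma)$ would contain an element of larger Jordan type, and adding $f$ to it would give an element of $\wf(\pi)$ of type larger than $\underline p(\pi)$. By induction the orbit of $f''$ belongs to $\wf_\con(\sigma)$. Hence $\CO\in\wf_\con(\pi)$.

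(2) The last paragraph shows that every irreducible representation with $V\neq0$ has a nonzero first descent. This descent has finite length, so it has an irreducible quotient. Thus every chain can be continued. By Theorem \ref{thm:FD}(3), the sum of the rows of a complete chain has Jordan type $\underline p(\pi)$, and the row lengths are weakly decreasing. By Theorem \ref{thm:FD}(2), this sum lies in $\wf(\pi)$. So its orbit is maximal and belongs to $\wf_\des(\pi)$.

Next, a model of a quotient of $\CJ_f(\pi)$ is a model of $\CJ_f(\pi)$. So Theorem \ref{thm:CL} and induction give $\wf_\des(\pi)\subset\wf_\wm(\pi)$, which is contained in $\wf_\tr(\pi)$. Since $\wf_\des(\pi)$ meets $\CO_\BC$, its stably maximal members lie in $\wf_\tr(\pi)^{\max}$.

(3) It remains to show that $\wf_\tr(\pi)^{\max}\subset\wf_\des(\pi)$ in the three cases. If there is only one maximal orbit, this follows from (2). If the parameter is generic, it follows from \eqref{old}, since the descent orbits of \cite{JLLMZ} belong to $\wf_\des(\pi)$.

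Let $\pi$ be unitary, and take $\CO$, $f$, $f''$ and $\sigma$ as in the proof of (1). By Theorem \ref{thm:FD}(4), $\sigma$ is unitary and is a direct summand of $\CJ_f(\pi)$, hence a quotient. By induction the orbit of $f''$ lies in $\wf_\des(\sigma)$. Therefore $\CO\in\wf_\des(\pi)$.
\end{proof}

\end{document}
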